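\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\qL}{q_{\mathsf{L};S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
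\newcommand{\diff}{\,\mathrm{d}}

\title{On Universal Portfolios with Continuous Side Information:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Bhatt, Ryu, and Kim that their portfolio with continuous side information grows asymptotically at least as fast as the best state-constant rebalanced portfolio, when the state function is chosen in hindsight from a class of finite Natarajan dimension. The proof bounds the wealth directly through the volume of one small simplex. It needs no reduction to log-loss regret, no regret bound for the Laplace rule, and no estimates of factorials. It also weakens the hypothesis: the expected uniform deviation of the side information need only be $o(n)$, in place of $o(n/\log^2 n)$.
\end{abstract}

\section{Introduction}

Consider an investor who trades $m\ge2$ stocks for $n$ days. The market on day $t$ is a nonzero vector $\xv_t\in\mathbb{R}_{\ge0}^m$ of price relatives, and a portfolio is a point of the simplex $\Bc=\{\bv\in\mathbb{R}_{\ge0}^m:\sum_i b_i=1\}$. Before trading on day $t$, the investor sees the past market $\xv^{t-1}$ and side information $z^t=(z_1,\ldots,z_t)\in\Zc^t$. She then picks $\av_t\in\Bc$, and one unit of wealth grows to
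\[
W_n=\prod_{t=1}^n\ip{\av_t}{\xv_t}.
\]

\citet{Cover1991} showed that she can match, in every market, the growth rate of the best constant rebalanced portfolio (CRP). \citet{CO1996} did the same for \emph{state-CRPs}, which hold a portfolio $\thb_s$ whenever an observed state equals $s\in[S]=\{1,\ldots,S\}$. \citet{BRK2022} let the state be $g(z_t)$, where the function $g$ is also chosen in hindsight, from a class $\Gc$. They constructed a strategy and proved it universal when $\Gc$ has finite Natarajan dimension and the side information is stationary and obeys a uniform law of large numbers at a prescribed rate.

Their strategy replaces $\Gc$ by finitely many representatives chosen from past data. The difficulty is that the representative of $g$ reports the wrong state on some future days. The original proof measures the damage by comparing the multinomial coefficients of the two state sequences, and pays order $\log n$ for each wrong state.

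In this paper we use a simpler observation. The strategy spreads its wealth over all state-CRPs. A fixed fraction of them are close to the best one \emph{and} keep a small stake in every stock. These lose almost nothing when the state is right, and at most a constant factor when it is wrong. This proves the theorem in under a page, for the same strategy and with no rate required in the law of large numbers. The volume computation behind it comes from \citet{BK1999}, and the only result the proof quotes is Natarajan's counting lemma.

Section~\ref{sec:review} recalls the definitions behind the strategy. Section~\ref{sec:main} states the theorem and gives two examples, and Section~\ref{sec:proofs} contains the whole proof. Section~\ref{sec:related} discusses earlier work. The Appendix verifies the examples and one remark, none of which is used in the proof.

\section{A Review of Induced Portfolios}
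\label{sec:review}

\subsection{Portfolios from Probability Assignments}

Let $q(y^t\|z^t)=\prod_{i\le t}q(y_i|y^{i-1};z^i)$ be a positive sequential probability assignment on the alphabet $[m]$. Put $\xv(y^t)=x_{1y_1}\cdots x_{ty_t}$ and $V_t=\sum_{y^t}q(y^t\|z^t)\xv(y^t)>0$, with $V_0=1$. On day $t$, the \emph{induced portfolio} $\phi(q)$ gives stock $j$ the weight
\[
a_{tj}=\frac1{V_{t-1}}\sum_{y^{t-1}}q(y^{t-1}j\|z^t)\,\xv(y^{t-1}).
\]
Then $\ip{\av_t}{\xv_t}=V_t/V_{t-1}$, so the wealth of $\phi(q)$ is
\begin{equation}\label{eq:induced}
W_n=\sum_{y^n}q(y^n\|z^n)\,\xv(y^n).
\end{equation}

\subsection{The State-Wise Laplace Assignment}

Let $\mu$ be the uniform probability measure on $\Bc$, and let $\mu^S$ be the product measure on tuples $\bv_{1:S}=(\bv_1,\ldots,\bv_S)\in\Bc^S$. For a set $I$ of days with states $w_t\in[S]$, the state-wise Laplace assignment is
\[
\qL(y_I\|w_I)=\int\prod_{t\in I}b_{w_t,y_t}\diff\mu^S(\bv_{1:S}),
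\]
where $b_{s,j}$ is the $j$-th coordinate of $\bv_s$. Expanding the inner products shows that
\begin{equation}\label{eq:laplace}
\sum_{y_I}\qL(y_I\|w_I)\prod_{t\in I}x_{ty_t}
=\int\prod_{t\in I}\ip{\bv_{w_t}}{\xv_t}\diff\mu^S(\bv_{1:S}).
\end{equation}

\section{Main Results}
\label{sec:main}

\subsection{The Setting and the Strategy}

Let $\Gc$ be a nonempty class of measurable functions $\Zc\to[S]$, and write $g(z^N)=(g(z_1),\ldots,g(z_N))$. The \emph{Natarajan dimension} of $\Gc$ is the largest $d$ for which there are $d$ points, each with two distinct labels, such that $\Gc$ realizes all $2^d$ choices of these labels.

\begin{lemma}[{\citealp{Natarajan1989}; see \citealp[Lemma~29.4]{SSBD2014}}]\label{lem:natarajan}
If $\Gc$ has Natarajan dimension $d$, then $|\{g(z^N):g\in\Gc\}|\le(S^2N)^d$ for every $N\ge1$ and every $z^N\in\Zc^N$.
\end{lemma}

\paragraph{The Strategy of Bhatt, Ryu, and Kim}
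From now on, $N$ ranges over the powers of two $1,2,4,\ldots$, also in sums and products. The days $2,\ldots,n$ are divided into the \emph{epochs}
\[
I_N=\{N+1,\ldots,\min(2N,n)\},\qquad N<n.
\]
After day $N$, the investor uses $z^N$ to choose a \emph{minimal empirical covering} $\Cc_N\subseteq\Gc$, that is, one function for each pattern in $\{g(z^N):g\in\Gc\}$. The strategy is $\phi(q_\Gc^*)$, where
\[
q_\Gc^*(y^n\|z^n)=\frac1m\prod_{N<n}\frac1{|\Cc_N|}\sum_{f\in\Cc_N}\qL\bigl(y_{I_N}\|f(z_{I_N})\bigr).
\]
The sum in \eqref{eq:induced} factors over the epochs. By \eqref{eq:laplace}, the wealth of the strategy is therefore
\begin{equation}\label{eq:wealth}
W_n=\frac{\ip{\ones}{\xv_1}}m\prod_{N<n}W^{(N)},
\qquad
W^{(N)}=\frac1{|\Cc_N|}\sum_{f\in\Cc_N}\int\prod_{t\in I_N}\ip{\bv_{f(z_t)}}{\xv_t}\diff\mu^S(\bv_{1:S}),
\end{equation}
where $\ones=(1,\ldots,1)$. Its worst-case regret, with natural logarithms, is
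\[
\Reg_n(z^n)=\sup_{\xv^n}\,\sup_{g\in\Gc}\,\sup_{\thb_{1:S}\in\Bc^S}
\log\frac{\prod_{t=1}^n\ip{\thb_{g(z_t)}}{\xv_t}}{W_n}.
\]
The market with $\xv_t=\ones$ for all $t$ shows that $\Reg_n\ge0$.

\subsection{Performance Guarantee and Examples}

Let $Z_1,Z_2,\ldots$ be a stationary process with marginal law $P$, and write $Ph=\int h\diff P$. Let $\Hc$ be the class of indicator functions of the sets $\{z:g(z)\ne g'(z)\}$ with $g,g'\in\Gc$, and define
\[
\rho(z^n)=\sup_{h\in\Hc}\Bigl|\sum_{t=1}^n\bigl(h(z_t)-Ph\bigr)\Bigr|.
\]
As in \citet{BRK2022}, $\rho$ is taken to be measurable. We bound $\Reg_n$ pathwise by a measurable function, so its expectation may be read as an outer expectation if necessary.

\begin{theorem}[Asymptotic universality]\label{thm:main}
Suppose that $\Gc$ has finite Natarajan dimension and that the stationary process $(Z_t)$ satisfies $\E[\rho(Z^n)]=o(n)$. Then, however the coverings are chosen, the portfolio $\phi(q_\Gc^*)$ satisfies
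\[
\lim_{n\to\infty}\frac1n\E[\Reg_n(Z^n)]=0.
\]
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem~6 of \citet{BRK2022} assumes $\E[\rho(Z^n)]=o(n/\log^2n)$ and evaluates the regret on a random market that may depend arbitrarily on $Z^n$. That regret is at most $\Reg_n(Z^n)$. Hence, under every joint law, its expectation divided by $n$ has $\limsup$ at most zero, which is what their proof establishes. Their conclusion is printed as a limit, but for a given market it must be read in this one-sided sense: the strategy can beat every reference portfolio by an exponential factor (Appendix~\ref{app:negative}).
\end{remark}

The argument gives more in two cases, both verified in Appendix~\ref{app:examples}. In both, $\Zc$ is a complete separable metric space, $\Gc$ has finite Natarajan dimension, and some countable subclass of $\Gc$ realizes the same patterns as $\Gc$ on every finite set. Thresholds on the real line are such a class.

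\begin{example}[i.i.d.\ processes]\label{ex:iid}
If $(Z_t)$ is i.i.d., then $\E[\Reg_n(Z^n)]=O(\log^3n)$. The original analysis gives $\widetilde O(\sqrt n)$ for the same strategy.
\end{example}

\begin{example}[Stationary processes]\label{ex:stationary}
For \emph{every} stationary $(Z_t)$, we have $\E[\Reg_n(Z^n)]=o(n)$. Since no rate is needed any more, the uniform ergodic theorem of \citet{AN2010} applies, and no mixing assumption is required.
\end{example}

\section{Proofs}
\label{sec:proofs}

Let $D_N$ be the largest number of days $t\in\{N+1,\ldots,2N\}$ on which two functions of $\Gc$ that agree on $z^N$ can disagree. We deduce Theorem~\ref{thm:main} from a deterministic bound.

\begin{theorem}\label{thm:pathwise}
Let $\Gc$ have Natarajan dimension $d$. For every sequence $z_1,z_2,\ldots$ and all $\eps_N\in(0,1/4]$,
\begin{equation}\label{eq:pathwise}
\Reg_n(z^n)\le\log m+\sum_{N<n}\Bigl(4\eps_NN+d\log(S^2N)+S(m-1)\log\frac1{\eps_N}+D_N\log\frac m{\eps_N}\Bigr).
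\end{equation}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:pathwise}}

Fix $\xv^n$, $g$, and $\thb_{1:S}$. Let $r_t=\ip{\thb_{g(z_t)}}{\xv_t}$ be the gain of the reference portfolio on day $t$, and note that $r_t\le\ip{\ones}{\xv_t}$. Consider one epoch $I_N$, and write $\eps=\eps_N$.

\subsubsection*{Step 1. A Small Simplex of Good Portfolios}
Call $\bv_{1:S}\in\Bc^S$ \emph{good} if, coordinatewise,
\[
\bv_s\ge\vv_s:=(1-2\eps)\thb_s+\frac\eps m\ones\qquad\text{for every }s\in[S].
\]
The coordinates of $\vv_s$ sum to $1-\eps$, so $\{\bv\in\Bc:\bv\ge\vv_s\}=\vv_s+\eps\Bc$. Since $\Bc$ has dimension $m-1$, the good tuples have $\mu^S$-measure $\eps^{S(m-1)}$.

\subsubsection*{Step 2. The Wealth of the Good Portfolios}
Let $f\in\Cc_N$ be the function with $f(z^N)=g(z^N)$. For a good tuple, the two terms of $\vv_s$ give, respectively,
\[
\ip{\bv_{f(z_t)}}{\xv_t}\ge
\begin{cases}
(1-2\eps)\,r_t&\text{if }f(z_t)=g(z_t),\\
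(\eps/m)\,r_t&\text{otherwise.}
\end{cases}
\]
The first case occurs on at most $N$ days of $I_N$, and the second on at most $D_N$ days. In \eqref{eq:wealth}, keep only this $f$ and only the good tuples. As $|\Cc_N|\le(S^2N)^d$ by Lemma~\ref{lem:natarajan}, we get
\[
W^{(N)}\ge(S^2N)^{-d}\,\eps^{S(m-1)}\,(1-2\eps)^N\,(\eps/m)^{D_N}\prod_{t\in I_N}r_t.
\]
The gain on day $1$ is at least $r_1/m$. Multiplying over the epochs and using $1-2\eps\ge e^{-4\eps}$ for $\eps\le1/4$ proves \eqref{eq:pathwise}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

If two functions of $\Gc$ agree on $z^N$, then the indicator $h\in\Hc$ of their disagreement vanishes at $z_1,\ldots,z_N$. Hence
\[
\sum_{t=N+1}^{2N}h(z_t)=\sum_{t=N+1}^{2N}\bigl(h(z_t)-Ph\bigr)-\sum_{t=1}^N\bigl(h(z_t)-Ph\bigr)\le\rho(z_{N+1}^{2N})+\rho(z^N).
\]
The right side thus bounds $D_N$, and stationarity gives
\begin{equation}\label{eq:D}
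\E[D_N]\le2\,\E[\rho(Z^N)]=o(N).
\end{equation}
Now take every $\eps_N$ equal to a fixed $\eps\in(0,1/4]$. By \eqref{eq:D}, the $N$-th summand in \eqref{eq:pathwise} has expectation $4\eps N+o(N)$, which is at most $5\eps N$ for all but finitely many $N$. Since $\sum_{N<n}N<2n$,
\[
0\le\E[\Reg_n(Z^n)]\le10\eps n+O(1),
\]
where the constant does not depend on $n$. Divide by $n$, let $n\to\infty$, and then let $\eps\to0$.\qed

\section{Related Work and Discussion}
\label{sec:related}

The strategy and the universality theorem are due to \citet{BRK2022}. We know of no proof other than theirs, and our theorem numbers and comparisons refer to the arXiv version. The strategy extends a probability assignment of \citet{BK2021}, and refreshing an empirical covering in epochs goes back to \citet{LM2009}.

The original proof first bounds portfolio regret by log-loss regret. It then combines the regret bound for the Laplace rule with its closed form, and compares the factorials arising from two state sequences by means of two propositions of \citet{BK2021}. Steps~1 and~2 above replace all of this. We keep the wealth identity \eqref{eq:induced}, the use of Natarajan's lemma, and the two-block comparison \eqref{eq:D}, which is their Lemma~13.

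Step~1 adapts the shrunken simplex that \citet{BK1999} used to analyze Cover's portfolio. Mixing in the uniform portfolio to limit the daily loss is also a known device; see \citet{HSSW1998}. Here the mixing takes place only in the analysis, where it makes the same small simplex absorb the wrong states. Each wrong state then costs $\log(m/\eps)$, independently of $n$, which is why the logarithms disappear from the hypothesis.

The quantitative guarantee is not lost. Taking $\eps_N=1/(4N)$ in \eqref{eq:pathwise} gives, for fixed $m$, $S$, and $d$,
\[
\E[\Reg_n(Z^n)]=O\Bigl(\log^2n+\sum_{N<n}\log(2N)\,\E[\rho(Z^N)]\Bigr).
\]
In the market $\xv_t=\ev_{y_t}$, where $\ev_j$ is the $j$-th unit vector, portfolio regret equals log-loss regret. So this also recovers a log-loss bound of the form in Theorem~11 of \citet{BRK2022}.

For binary log-loss prediction with i.i.d.\ side information, \citet{WHGS2022} and \citet{WS2026} achieve regret $O(\log^2n)$ and $O(\log n)$, respectively, which is better than the rate in Example~\ref{ex:iid}. They use different predictors, and their arguments rest on exchangeability, so they do not yield Theorem~\ref{thm:main}. Some assumption on the side information is unavoidable: when it is adversarial, thresholds already force linear log-loss regret \citep[see][]{BHS2023}.

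\appendix

\section{Deferred Proofs}

\subsection{Proofs for Examples~\ref{ex:iid} and~\ref{ex:stationary}}
\label{app:examples}

Passing to the countable subclass does not change $D_N$. In estimating $D_N$ we may therefore assume that $\Gc$ is countable, and then $D_N$ is measurable. By Lemma~\ref{lem:natarajan}, $\Hc$ realizes at most $(S^2k)^{2d}$ patterns on $k$ points. In particular, it has finite VC dimension.

For Example~\ref{ex:iid}, we use the classical double-sample argument that originates with \citet{VC1971}. Swap $Z_t$ with $Z_{N+t}$ with probability $1/2$, independently for each $t\le N$. This preserves the law of the sample. Condition on the sample before the swaps; $\Hc$ realizes at most $2^\alpha$ patterns on it, where $\alpha=2d\log_2(2S^2N)$. If $D_N\ge k$ after the swaps, then some pattern with at least $k$ ones has all its ones in the second half. For a given pattern this has probability at most $2^{-k}$. Hence
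\[
\E[D_N]\le\sum_{k\ge1}\min\{1,2^{\alpha-k}\}\le\alpha+2.
\]
With $\eps_N=1/(4N)$, each of the $\lceil\log_2n\rceil$ summands in \eqref{eq:pathwise} has expectation $O(\log^2n)$.\qed

For Example~\ref{ex:stationary}, we use Theorem~1 of \citet{AN2010}. It states that, for a countable class of Borel sets of finite VC dimension in a complete separable metric space, the relative frequencies under any stationary ergodic process converge to the probabilities uniformly over the class, almost surely. For ergodic $(Z_t)$, bounded convergence and \eqref{eq:D} then give $\E[D_N]/N\to0$. A general stationary law is a mixture of stationary ergodic laws, and $D_N/N$ is a fixed function of the path with values in $[0,1]$. Bounded convergence over the mixture again gives $\E[D_N]/N\to0$. This is all that the last paragraph of the proof of Theorem~\ref{thm:main} uses.\qed

\subsection{Proof for Remark~\ref{rem:compare}}
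\label{app:negative}

Let $m=2$ and let $\Gc$ consist of one constant function, so that $\rho=0$. Put $\xv_1=\ev_1$. Throughout the epoch with $N=2^j$, let $\xv_t=\ev_1$ if $j$ is even and $\xv_t=\ev_2$ if $j$ is odd. Take $n=2^J$ with $J\ge2$. Then $W^{(N)}=\int_0^1u^N\diff u=1/(N+1)$, so $W_n\ge n^{-J}/2$. Each stock is the only one that pays on at least $n/4$ days, so a CRP $(\theta_1,\theta_2)$ earns at most $(\theta_1\theta_2)^{n/4}\le2^{-n/2}$. The regret in this market is therefore at most $-(n/2)\log2+O(\log^2n)$.\qed

\end{document}
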